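\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqdef}{\triangleq}
\newcommand{\ox}{\overline{x}}
\newcommand{\oy}{\overline{y}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{The Critical Exponent \\ of Error-Correcting Constrained Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
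\maketitle

\begin{abstract}
We determine, up to a logarithmic factor, the optimal rate of error-correcting codes inside an arbitrary constrained system. Every system $X$ of positive capacity has a relative distance $\delta_X$ at which this rate vanishes. We show that there is a computable rational number $\kappa_X$, the critical exponent of $X$, such that the optimal rate at relative distance $\delta_X-\eps$ is $\Omega(\eps^{\kappa_X})$ and $O(\eps^{\kappa_X}\ln(1/\eps))$. The lower bound is attained by randomly constructed codes with deterministic polynomial-time encoding and decoding. It follows that the Marcus--Roth bound is optimal up to a logarithmic factor for every constrained system.

The exponent of unconstrained codes is $2$, and a constraint can change it. For the $(d,k)$ run-length-limited systems it is $5/2$ when $d=1$ and $3$ when $d\geq 2$. In general it lies in $[2,5/2]\cup\{3\}$, and it takes infinitely many values.
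\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{} code for a storage medium often has two tasks. Its words must obey a constraint, such as a limit on run lengths, and they must be far enough apart for errors to be corrected. The basic problem of combined constrained and error-correcting coding is to find the best rate at which both tasks can be performed, and to reach that rate with efficient algorithms (see~\cite{MRS} for a survey).

The standard existence results are Gilbert--Varshamov bounds. Kolesnik and Krachkovsky~\cite{KK} gave such a bound for constrained systems, and Marcus and Roth~\cite{MR} improved it by prescribing the statistics of the codewords. Both are expressed as optimization problems, which are usually evaluated numerically~\cite{GK}. Upper bounds have been obtained by sphere packing and related arguments~\cite{AW,WY}, and by linear programming at finite lengths~\cite{RK}. One may also disregard the constraint and keep only the composition of the codewords. For a fixed composition, the rate at distance $\eps$ below the zero-rate threshold is $\eps^{2+o(1)}$~\cite[Proposition~A.3]{ABCR}. For unconstrained binary codes it lies between $\Omega(\eps^2)$ and $O(\eps^2\ln(1/\eps))$~\cite{MRRW}, and the recent improvement in~\cite{AG} leaves these orders unchanged. To our knowledge, no comparable pair of bounds was known for general constrained systems, or even for binary words without adjacent ones.

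On the algorithmic side, Elimelech, Meyerovitch and Schwartz~\cite{EMS} sought a general method for correcting $\Theta(n)$ errors in constrained words of length $n$. They proposed quantized-constraint concatenation (QCC), which moves each word of an ordinary code to a nearby constrained word. The changed symbols count as errors, so the guarantee of the code is reduced by the covering radius of the system, a parameter studied further in~\cite{MY}. For some standard constraints this loss is the entire guarantee. More recently, Mishra, Jaggi, Kashyap and Langberg~\cite{MJKL} gave polynomial-time concatenated codes with prescribed pattern frequencies. Neither construction was shown to have a rate close to the optimal one.

In this paper we give matching bounds, and efficient codes, for all constrained systems. Let $\alpha_X(\delta)$ be the optimal rate of codes of relative distance $\delta$ in a system $X$, and let $\delta_X$ be the point at which it vanishes. Our main result, Theorem~\ref{th:main}, states that
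\[
c\,\eps^{\kappa_X}\;\leq\;\alpha_X(\delta_X-\eps)\;\leq\;C\,\eps^{\kappa_X}\ln\frac1\eps ,
\]
where $c,C>0$ depend only on $X$, and $\kappa_X$ is a rational number that can be computed from a presentation of $X$. The codes attaining the lower bound can be encoded, and decoded up to half of the distance $\delta_X-\eps$, in polynomial time. Table~\ref{tab:rll} lists the parameters of the run-length-limited (RLL) systems. We do not regard the value of $\delta_X$ as new: it follows from Plotkin's argument and~\cite{MR}, and the analogous zero-rate problem for finite-state channels was studied by Merhav~\cite{Mer}. Our contribution is the behavior below this threshold.

\begin{table}[t]
\caption{Zero-rate thresholds and critical exponents of the $(d,k)$-RLL systems, $d<k\leq\infty$}
\label{tab:rll}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcc}
\hline
System & $\delta_X$ & $\kappa_X$\\
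\hline
$d=0$, $k\geq 2$ & $1/2$ & $2$\\
$d=1$, or $(d,k)=(0,1)$ & $1/2$ & $5/2$\\
$d\geq 2$ & $2d/(d+1)^2$ & $3$\\
\hline
\end{tabular}
\end{table}

Binary words without adjacent ones show why the exponent can exceed $2$. In a large code of relative distance $\frac12-\eps$, almost all codewords have relative weight $\frac12-O(\sqrt\eps)$. Such a word follows the pattern $0101\cdots$ with only $O(\sqrt\eps\,n)$ changes of phase. The code therefore behaves like an unconstrained code of length $\sqrt\eps\,n$, which suggests the rate $\sqrt\eps\cdot\eps^2$. A general system may force several slowly varying features, with different amplitudes and time scales. We show that their joint effect is measured by a single isoperimetric quantity of the presenting graph.

In Section~\ref{sec:exp} we define this quantity, derive the exponent from it, state the main theorem, and compute examples. In Section~\ref{sec:upper} we prove the upper bound, by locating a time scale at which the codewords carry much energy and applying a linear-programming bound at that scale alone. In Section~\ref{sec:lower} we show that the same quantity controls the large deviations of the distance between two Markov paths. We then construct the codes and complete the proof.

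\section{Preliminaries}\label{sec:prem}

Logarithms are natural, $\Sigma$ is a finite alphabet, and $[n]\eqdef\{0,\dots,n-1\}$. The Euclidean norm is denoted by $|\cdot|$. We write $a\lesssim b$ if $a\leq Cb$ for a constant $C$ that depends only on the graph under discussion, and $a\asymp b$ if $a\lesssim b\lesssim a$. The symbols $O(\cdot)$ and $o(\cdot)$ in proofs refer to $n\to\infty$ with $\eps$ fixed.

A \emph{constrained system} (or sofic shift) $X\subseteq\Sigma^\Z$ is the set of label sequences of bi-infinite paths in a finite labeled directed graph. Its set of words of length $n$ is $\sB_n(X)$, and it has positive capacity if $|\sB_n(X)|$ grows exponentially.

\begin{definition}
Let $A_X(n,D)$ be the largest size of a subset of $\sB_n(X)$ with pairwise Hamming distances at least $D$. The \emph{optimal rate} of $X$ at relative distance $\delta$ is
\[
\alpha_X(\delta)\eqdef\limsup_{n\to\infty}\frac1n\ln A_X(n,\delta n).
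\]
\end{definition}

To handle periodic systems we allow labels that are words. A \emph{word-labeled graph} is a finite directed graph $H=(V,E)$ with a labeling $L:E\to\Sigma^p$. An edge $e$ has source $\sigma(e)$ and target $\tau(e)$. The graph is \emph{primitive} if any two vertices are joined by paths of every sufficiently large length.

Let $u(e)\in\R^{[p]\times\Sigma}$ be $p^{-1/2}$ times the indicator of $\{(i,L(e)_i):i\in[p]\}$. This is a unit vector. For two sequences of $n$ vectors we write
\[
\ip{g,g'}_n\eqdef\frac1n\sum_{t\in[n]}\ip{g_t,g'_t},\qquad \|g\|_n^2\eqdef\ip{g,g}_n .
\]
A path $\ox$ with $n$ edges gives the sequence $u(\ox)\eqdef(u(\ox_t))_{t\in[n]}$. The relative Hamming distance between the words read along $\ox$ and $\oy$ is $1-\ip{u(\ox),u(\oy)}_n$.

We identify a \emph{stationary Markov chain} on $H$ with a probability measure $P$ on $E$ under which $\sigma(e)$ and $\tau(e)$ have the same law. Its \emph{mean} is $m_P\eqdef\sum_eP(e)u(e)$. We set
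\[
\mu_H\eqdef\min_P|m_P|^2,\qquad \delta_H\eqdef1-\mu_H .
\]
Since $\mu_H$ is the minimum of a rational convex quadratic function on a rational polytope, it is rational and computable. We shall use three elementary facts.
\begin{enumerate}
\item[(F1)] Every stationary chain is a convex combination of uniform measures on simple cycles.
\item[(F2)] If $H$ is primitive and $m$ is the average of $u$ along a path with $n$ edges, then $|m|^2\geq\mu_H-O(1/n)$. Indeed, the path can be closed with a bounded number of edges.
\item[(F3)] If $S$ vectors have squared norms at most $B$ and pairwise inner products at most $-\theta<0$, then $S\leq1+B/\theta$. This follows by expanding the squared norm of their sum.
\end{enumerate}

\section{The Critical Exponent of a Constrained System}\label{sec:exp}

Let $H$ be a primitive word-labeled graph. Fix an integer $M\geq2$, divisible by the length of every simple cycle, such that any two vertices are joined by paths of every length at least $M$.

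\begin{definition}
A \emph{path measure} is the law $\nu$ of a random path $(e_0,\dots,e_{M-1})$ all of whose edges have the same law. The set of path measures is a rational polytope, denoted by $\cN$.
\end{definition}

The common law of the edges is a stationary chain $P_\nu$, whose mean we denote by $m_\nu$. The vertices $v_0,\dots,v_M$ of the path have a common law $\pi_\nu$. Every stationary chain arises in this way, by running it for $M$ steps. We fix a rational chain that is positive on all edges, and let $\nu_0$ be the path measure obtained by running it. Under $\nu_0$, every pair $(v_0,v_M)$ has positive probability.

For $A\subseteq V$ we define the \emph{drift} and the \emph{boundary} of $A$ by
\[
a_\nu(A)\eqdef\bigl|\E_\nu\bigl[(u(e_0)-m_\nu)\one_A(v_0)\bigr]\bigr|,\qquad
b_\nu(A)\eqdef\Pro_\nu\bigl[\one_A(v_0)\neq\one_A(v_M)\bigr].
\]
The drift is a Lipschitz function of $\nu$, and it vanishes for $A=\emptyset$ and $A=V$. A set with a large drift and a small boundary is a feature of the path that shows in the labels and changes rarely.

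\begin{definition}\label{def:Lambda}
For $0<\eps\leq1$, the \emph{persistence} of $\nu$ and of $H$ are
\begin{align}
\Lambda(\nu,\eps)&\eqdef\max\left\{1,\ \max_{A\subseteq V}\frac{a_\nu(A)^4}{(\pi_\nu(A)+\eps)(b_\nu(A)+\eps)}\right\},\label{eq:ratio}\\
\Lambda_H(\eps)&\eqdef\min\bigl\{\Lambda(\nu,\eps):\nu\in\cN,\ |m_\nu|^2\leq\mu_H+\eps\bigr\}.\nonumber
\end{align}
\end{definition}

By the Cauchy--Schwarz inequality $a_\nu(A)^2\leq\pi_\nu(A)$. Hence the ratio in~\eqref{eq:ratio} is at most $1/(b_\nu(A)+\eps)$, and $1\leq\Lambda_H(\eps)\leq1/\eps$.

\begin{prop}\label{prop:power}
There is a rational number $r_H\in[0,\frac12]\cup\{1\}$, computable from $H$, such that $\Lambda_H(\eps)\asymp\eps^{-r_H}$.
\end{prop}

\begin{IEEEproof}
The quantities $a_\nu(A)^2$, $\pi_\nu(A)$, $b_\nu(A)$ and $|m_\nu|^2$ are polynomials in $\nu$ with rational coefficients. By the Tarski--Seidenberg theorem, $\Lambda_H$ is semialgebraic. A positive semialgebraic function is asymptotic, as $\eps\to0$, to $c\eps^{-r}$ with $c>0$ and $r$ rational~\cite[Chapters 2--3]{BPR}. Here $0\leq r\leq1$. For a given rational $r$, the assertion $\Lambda_H(\eps)\asymp\eps^{-r}$ is a first-order sentence over the reals, and is therefore decidable. We find $r_H$ by testing the rationals in turn.

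It remains to show that $r_H<1$ implies $r_H\leq\frac12$. Let $m_*$ be the mean of least norm. Every mean $m$ satisfies $\ip{m,m_*}\geq\mu_H$ and
\begin{equation}\label{eq:cost}
|m|^2-\mu_H=2\bigl(\ip{m,m_*}-\mu_H\bigr)+|m-m_*|^2 .
\end{equation}
Call a simple cycle \emph{tight} if its mean satisfies $\ip{m,m_*}=\mu_H$. Let $\nu_1$ be obtained by running the average of the uniform measures on all tight cycles. It is positive on every path made of edges of tight cycles.

Let $\nu_\eps$ attain $\Lambda_H(\eps)$, and let $\nu_*$ be a limit point as $\eps\to0$, so that $m_{\nu_*}=m_*$. By (F1) and~\eqref{eq:cost}, the edges lying on no tight cycle have mass $\lesssim\eps$ under $P_{\nu_\eps}$. Thus, if $b_{\nu_1}(A)=0$, then $b_{\nu_\eps}(A)\lesssim\eps$ and $a_{\nu_\eps}(A)^4\lesssim\eps\Lambda_H(\eps)\to0$. Such sets therefore have $a_{\nu_*}(A)=0$.

Now take $\nu=(1-\theta)\nu_*+\theta\nu_1$ with $\theta=\sqrt\eps/2$. By~\eqref{eq:cost}, $|m_\nu|^2\leq\mu_H+\eps$. If $b_{\nu_1}(A)=0$, then $a_\nu(A)\lesssim\theta$ and the ratio in~\eqref{eq:ratio} is $\lesssim1$. Otherwise $b_\nu(A)\gtrsim\theta$ and the ratio is $\lesssim\eps^{-1/2}$.
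\end{IEEEproof}

Now let $X$ be any constrained system, presented by a graph $G$ in which every edge lies on a bi-infinite path. Let $p$ be a common multiple of the periods of the irreducible components of $G$. The power $G^p$ has one edge for each path of length $p$ in $G$, and is a word-labeled graph. Its irreducible components that contain a cycle are primitive~\cite[Section~4.5]{LM}. We call them the \emph{components} of $G^p$.

\begin{definition}
With $H$ ranging over the components of $G^p$, the \emph{threshold} and the \emph{critical exponent} of $X$ are
\[
\delta_X\eqdef\max_H\delta_H,\qquad \kappa_X\eqdef2+\min\{r_H:\delta_H=\delta_X\}.
\]
\end{definition}

Both are computable rationals, and $\kappa_X\in[2,\frac52]\cup\{3\}$. If $\delta_H=0$, then all edges of $H$ have the same label. If this holds for all components, then $|\sB_n(X)|$ grows polynomially. Positive capacity therefore implies $\delta_X>0$.

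We can now state the main result. It shows in particular that $\delta_X$ and $\kappa_X$ do not depend on the choices made above.

\begin{theorem}\label{th:main}
Let $X$ be a constrained system of positive capacity. There are $c,C>0$ such that the following hold for every $0<\eps<\delta_X$.
\begin{enumerate}
\item We have $c\,\eps^{\kappa_X}\leq\alpha_X(\delta_X-\eps)\leq C\eps^{\kappa_X}\ln(1/\eps)$. In particular, $\alpha_X(\delta)=0$ for $\delta\geq\delta_X$.
\item There is a randomized algorithm which, in time polynomial in $n$ and with probability $1-o(1)$, outputs a description of a code in $\sB_n(X)$ of rate at least $c\,\eps^{\kappa_X}$ and distance at least $(\delta_X-\eps)n$. The code has a deterministic polynomial-time encoder, and a deterministic polynomial-time decoder that corrects every pattern of fewer than $(\delta_X-\eps)n/2$ errors.
\end{enumerate}
\end{theorem}

Before proving the theorem we compute the exponent in two families.

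\begin{example}\label{ex:rll}
In the $(d,k)$-RLL system, runs of zeros have length at most $k$, and consecutive ones are separated by at least $d$ zeros. For $d<k<\infty$ its standard presentation is primitive, and the simple cycles read $0^j1$ for $d\leq j\leq k$. For $k=\infty$ they read $0^d1$ and $0$. A chain in which ones have frequency $\omega$ has $|m|^2=\frac12+2(\omega-\frac12)^2$.

If $d=0$ and $k\geq2$, there are cycles with frequencies on both sides of $\frac12$. Some chain that is positive on all edges thus has $\omega=\frac12$. Running it gives $b_\nu(A)\gtrsim1$ for all $A\neq\emptyset,V$. Hence $\delta_X=\frac12$ and $\kappa_X=2$.

In the remaining cases a single cycle minimizes $|m|^2$, namely $0^d1$ if $d\geq1$, and $01$ if $(d,k)=(0,1)$. Its frequency $\omega_*$ is an extreme one, and $\delta_X=2\omega_*(1-\omega_*)$. If the other cycles have total weight $\beta$ in (F1), then $|\omega-\omega_*|\asymp\beta$. So $|m|^2-\mu_H\asymp\beta^2$ if $\omega_*=\frac12$, and $|m|^2-\mu_H\asymp\beta$ otherwise. Put $\theta=\sqrt\eps$ in the first case and $\theta=\eps$ in the second.

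Every $\nu$ allowed in Definition~\ref{def:Lambda} has $\beta\lesssim\theta$. Let $A$ consist of the source of the edge labeled $1$ on the minimizing cycle. For small $\eps$ we have $a_\nu(A)\gtrsim1$. A path of length $M$ along this cycle is closed, so $b_\nu(A)\leq M\beta$. Hence $\Lambda_H(\eps)\gtrsim1/\theta$. Conversely, mix the path measure of the cycle with $\nu_0$, giving $\nu_0$ a weight equal to a small multiple of $\theta$. This gives an allowed measure with $b_\nu(A)\gtrsim\theta$ for all $A\neq\emptyset,V$. Thus $\Lambda_H(\eps)\asymp1/\theta$, which proves Table~\ref{tab:rll}.
\end{example}

In the next family several time scales interact.

\begin{example}\label{ex:many}
For every $k\geq1$ there is an irreducible binary system with
\[
\delta_X=\frac12,\qquad\kappa_X=2+\frac1{3^k-1}.
\]
Take $\Sigma=\{\pm1\}$ and pairwise orthogonal words $h_0,\dots,h_k\in\Sigma^p$, for instance rows of a Hadamard matrix. The graph $H$ has a hub, two vertices of level $0$ with loops labeled $h_0$ and $-h_0$, and one vertex of level $j$ with a loop labeled $-h_j$, for each $1\leq j<k$. Each vertex of level $j$ is joined to the hub in both directions by edges labeled $h_{j+1}$.

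For a stationary chain, $|m|^2=\frac12+\frac1{2p}|w|^2$, where $w\in\R^p$ is the expected label. Hence $\mu_H=\frac12$. Let $x_j$ and $y_j$ be the total masses of the loops and of the other edges at level $j$. If $|m|^2\leq\frac12+\eps$, orthogonality gives
\[
y_{k-1}\lesssim\sqrt\eps,\qquad |y_{j-1}-x_j|\lesssim\sqrt\eps\quad(1\leq j<k).
\]

We first bound $\Lambda=\Lambda(\nu,\eps)$ from below. Put $z_j=y_j+\sqrt\eps$ and $T(z)=(\Lambda z)^{1/3}$. Consider a vertex $v$ of level $j$ whose loop has mass $x$. Then $\pi_\nu(v)\leq x+y_j$ and $b_\nu(\{v\})\leq My_j$. The component of the drift along $h_j$ gives $x\lesssim a_\nu(\{v\})+\sqrt\eps$. So either $x\lesssim z_j$ or $x^3\lesssim\Lambda z_j$, and in both cases $x\lesssim T(z_j)$. It follows that $x_j\lesssim T(z_j)$, and that $z_{j-1}\lesssim T(z_j)$ for $j\geq1$. The iterates of $T$ on $\sqrt\eps$ increase, so all the masses are $\lesssim T^k(\sqrt\eps)$. Since they sum to $1$,
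\[
1\lesssim\Lambda^{(1-3^{-k})/2}\,\eps^{3^{-k}/2}.
\]
That is, $\Lambda\gtrsim\eps^{-r}$ with $r=1/(3^k-1)$.

For the converse put $t_j=\eps^{r(3^j-1)/2}$, so that $t_0=1$, $t_k=\sqrt\eps$ and $t_j^3/t_{j+1}=\eps^{-r}$. Take $x_j=t_j$ and $y_j=t_{j+1}$, split level $0$ evenly between its two vertices, normalize, and run this chain. Then $|m|^2\leq\frac12+\eps$. Let $A$ be a nonempty set that omits the hub, and let $j$ be its least level. Then $\pi_\nu(A)\lesssim t_j$. A path that follows a loop $M-1$ times and then moves to the hub shows that $b_\nu(A)\gtrsim t_{j+1}$. The sets $A$ and $V\setminus A$ have the same boundary and the same drift, and the drift is at most $2\min\{\pi_\nu(A),\pi_\nu(V\setminus A)\}$. For both sets the ratio in~\eqref{eq:ratio} is therefore $\lesssim t_j^3/t_{j+1}$. Hence $r_H=r$.

Finally, let $X$ be presented by spelling each label of $H$ along a path of length $p$. Fixing one of the $p$ phases and trimming the ends of the codewords does not change the rate. Thus Propositions~\ref{prop:upper} and~\ref{prop:codes} below, applied to $H$, show that $X$ has the stated parameters.
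\end{example}

\section{An Upper Bound on the Rate}\label{sec:upper}

Throughout this section and the next, $H$ is a primitive word-labeled graph with $\delta_H>0$, and $\mu=\mu_H$. The upper bound has two ingredients. The first converts persistence into energy in a subspace of small dimension. The second bounds the size of a code using only its projection on that subspace.

\subsection{Locating a Time Scale}

Let $\ell$ be a power of two, and let $n$ be divisible by $M\ell$. Partition $[n]$ into the $n/\ell$ \emph{cells}
\[
\{M\ell i+j+Mt:t\in[\ell]\},\qquad i\in[n/(M\ell)],\ j\in[M].
\]
Let $\Pi_\ell$ replace each term of a sequence by the average over its cell. This is an orthogonal projection, $\Pi_1$ is the identity, and the range of $\Pi_{2\ell}$ is contained in that of $\Pi_\ell$.

The \emph{type} of a closed path $\ox$ with $n$ edges is the law of $(\ox_t,\dots,\ox_{t+M-1})$ for a uniform $t$, with indices taken modulo $n$. It is a path measure.

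\begin{lemma}\label{lem:scale}
Let $0<\eta\leq\delta_H/2$, and let $\ell_{\max}$ be the largest power of two not exceeding $1/\eta$. Let $\ox$ be a closed path whose length $n$ is divisible by $M\ell_{\max}$, and whose type $\nu$ satisfies $|m_\nu|^2\leq\mu+\eta$. Put $g_t=u(\ox_t)-m_\nu$. Then some power of two $\ell\leq\ell_{\max}$ satisfies
\[
\ell\,\|\Pi_\ell g\|_n^4\gtrsim\Lambda_H(\eta).
\]
\end{lemma}

\begin{IEEEproof}
Let $W$ be the largest of the numbers $\ell\|\Pi_\ell g\|_n^4$. We show that $W\gtrsim\Lambda(\nu,\eta)$. Taking $\ell=1$ gives $W\geq(1-|m_\nu|^2)^2\geq\delta_H^2/4$.

Fix $A\subseteq V$, and write $\pi=\pi_\nu(A)+\eta$ and $b=b_\nu(A)+\eta$. Since $b_\nu(A)\leq2\pi_\nu(A)$, we have $\frac12\leq\pi/b\leq2/\eta$. Hence there is a power of two $\ell_*\leq\ell_{\max}$ with $\pi/(4b)\leq\ell_*\leq2\pi/b$.

Let $f_t=\one_A(\sigma(\ox_t))$. Then $a_\nu(A)=|\frac1n\sum_tf_tg_t|$ and $\|f\|_n^2\leq\pi$. Every cell on which $f$ is not constant contains an index $t$ with $f_t\neq f_{t+M}$, and there are at most $bn$ such indices. Therefore $\|f-\Pi_\ell f\|_n^2\leq\ell b$. Summing over powers of two,
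\[
f=\Pi_{\ell_*}f+\sum_{\ell<\ell_*}(\Pi_\ell-\Pi_{2\ell})f .
\]
The term indexed by $\ell$ lies in the range of $\Pi_\ell$, and its norm is at most $\|f-\Pi_{2\ell}f\|_n\leq\sqrt{2\ell b}$. When pairing it with $g$ we may replace $g$ by $\Pi_\ell g$, whose norm is at most $(W/\ell)^{1/4}$. The Cauchy--Schwarz inequality gives
\[
a_\nu(A)\leq\Bigl(\frac W{\ell_*}\Bigr)^{1/4}\sqrt\pi+\sum_{\ell<\ell_*}\Bigl(\frac W\ell\Bigr)^{1/4}\sqrt{2\ell b}\ \lesssim\ (W\pi b)^{1/4},
\]
because the sum is geometric and $\ell_*\asymp\pi/b$.
\end{IEEEproof}

\subsection{A Linear-Programming Bound for Projections}

The projections of distant words may be close to each other, so we cannot apply a bound for spherical codes to them directly. However, the linear-programming method of~\cite{MRRW,KL} tolerates a positive semidefinite remainder. The short form below ends with the trace--rank inequality, as in~\cite{Alon}.

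We recall the Gegenbauer polynomials $G_j$ of the unit sphere in $\R^N$, $N\geq3$. They are given by $G_0=1$, $G_1=t$ and
\begin{equation}\label{eq:gegen}
(2j+N-2)\,t\,G_j(t)=(j+N-2)\,G_{j+1}(t)+j\,G_{j-1}(t).
\end{equation}
For any unit vectors $z_i\in\R^N$, the matrix $(G_j(\ip{z_i,z_{i'}}))_{i,i'}$ is positive semidefinite~\cite{Sch}.

\begin{lemma}\label{lem:lp}
Let $z_1,\dots,z_S\in\R^N$ be unit vectors, where $N\geq3$. Let $\Gamma$ be a positive semidefinite matrix with diagonal entries at most $B$. Suppose that $\ip{z_i,z_j}+\Gamma_{ij}\leq s$ for all $i\neq j$, where $0<s\leq\frac18$. Then
\[
S\leq\frac{1+B}s\binom{N+k}k,\qquad k=\lceil16s^2N\rceil .
\]
\end{lemma}

\begin{IEEEproof}
Let $\Phi=G_k+4sG_{k-1}$, and expand $t\Phi(t)$ using~\eqref{eq:gegen}. All coefficients are nonnegative. The coefficient of $G_k$ is at least $2s$, and that of $G_{k-1}$ is at least $k/(2k+N)\geq8s^2$. Hence $(t-2s)\Phi(t)$ is a nonnegative combination of the $G_j$.

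Write $t_{ij}=\ip{z_i,z_j}$ and $\Phi_{ij}=\Phi(t_{ij})$. Entrywise products of positive semidefinite matrices are positive semidefinite, so $\sum_{i,j}(t_{ij}-2s+\Gamma_{ij})\Phi_{ij}^2\geq0$. Together with the hypothesis, this gives
\[
s\sum_{i,j}\Phi_{ij}^2\leq\sum_{i,j}(t_{ij}+\Gamma_{ij}-s)\Phi_{ij}^2\leq S(1+B)\Phi(1)^2 .
\]
The matrix $(\Phi_{ij})$ has trace $S\Phi(1)>0$. Its rank is at most $\binom{N+k}k$, the dimension of the space of polynomials of degree at most $k$ on $\R^N$. The Cauchy--Schwarz inequality for its eigenvalues gives $\sum_{i,j}\Phi_{ij}^2\geq S^2\Phi(1)^2/\binom{N+k}k$, and the lemma follows.
\end{IEEEproof}

We now combine the two lemmas. The vectors $w_i$ in the next statement are needed only for reducible systems. When they are zero, the hypothesis says that the paths form a code of relative distance $\delta_H-\eps$.

\begin{prop}\label{prop:upper}
There are $C,\eps_0>0$, depending only on $H$, with the following property. Fix $0<\eps\leq\eps_0$ and $B\geq0$. Let $\ox^1,\dots,\ox^S$ be paths with $n$ edges, and let $w_1,\dots,w_S$ be Euclidean vectors with $|w_i|^2\leq B$. If
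\[
\ip{u(\ox^i),u(\ox^j)}_n+\ip{w_i,w_j}\leq\mu+\eps\qquad\text{for all }i\neq j,
\]
then $\ln S\leq Cn\,\eps^{2+r_H}\ln(1/\eps)+o(n)$.
\end{prop}

\begin{IEEEproof}
Put $\eta=3\eps$. By appending $O(1)$ edges, make all the paths closed and of a common length divisible by $M\ell_{\max}$. We still call this length $n$. For large $n$ the hypothesis continues to hold, with $2\eps$ in place of $\eps$.

There are polynomially many types, so at a cost of $o(n)$ in $\ln S$ we may assume that all the paths have the same type $\nu$. Put $g^i_t=u(\ox^i_t)-m_\nu$. Each $g^i$ has average zero, so for $i\neq j$,
\begin{equation}\label{eq:gram}
\ip{g^i,g^j}_n+\ip{w_i,w_j}\leq2\eps-(|m_\nu|^2-\mu)\leq2\eps .
\end{equation}
If $|m_\nu|^2>\mu+3\eps$, then $S=O(1)$ by (F3). Otherwise Lemma~\ref{lem:scale} assigns a scale $\ell$ to each path.

For a given $\ell$, the number $\|\Pi_\ell g^i\|_n^2+|m_\nu|^2=\|\Pi_\ell u(\ox^i)\|_n^2$ lies in $[0,1]$ and is a multiple of $1/(p\ell n)$. At a further cost of $o(n)$, we may thus assume that $\ell$ and $\rho=\|\Pi_\ell g^i\|_n^2$ do not depend on $i$. We have
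\[
\ell\rho^2\gtrsim\Lambda_H(3\eps)\geq1,\qquad\ell\leq\frac1{3\eps},\qquad\rho\leq1 .
\]
In particular $\rho\gtrsim\sqrt\eps$. So $s=2\eps/\rho$ lies in $[2\eps,\frac18]$ if $\eps_0$ is small enough.

The unit vectors $z_i=\Pi_\ell g^i/\sqrt\rho$ lie in a space of dimension $N=p|\Sigma|n/\ell$. Let $\Gamma$ be the Gram matrix of the vectors $(g^i-\Pi_\ell g^i,\,w_i)/\sqrt\rho$. By~\eqref{eq:gram}, Lemma~\ref{lem:lp} applies, with
\[
k\leq1+\frac{64p|\Sigma|\,\eps^2n}{\ell\rho^2}\lesssim1+\frac{\eps^2n}{\Lambda_H(3\eps)},\qquad\frac Nk\leq\frac1{\eps^2}.
\]
Since $\ln\binom{N+k}k\leq k\bigl(1+\ln(1+N/k)\bigr)$, the claim follows from Proposition~\ref{prop:power}.
\end{IEEEproof}

\section{Efficient Codes with the Optimal Exponent}\label{sec:lower}

For the lower bound we draw codewords from a Markov chain of nearly minimal persistence. The relaxation time of this chain may be much larger than its persistence, because states that are slow to leave may be rare or may have little drift. We therefore bound its large deviations directly in terms of persistence.

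\subsection{Markov Chains}

Fix a rational $0<\eps\leq\frac12$ and write $\Lambda=\Lambda_H(\eps)$. By continuity there is a rational $\tilde\nu\in\cN$ with $|m_{\tilde\nu}|^2\leq\mu+2\eps$ and $\Lambda(\tilde\nu,\eps)\leq2\Lambda$. Let
\[
\nu=(1-\eps)\tilde\nu+\eps\nu_0,
\]
and omit the subscript $\nu$ from $P$, $m$, $\pi$, $a$ and $b$. The chain $P$ is positive on all edges. For $A\neq\emptyset,V$ we have $\pi(A)\gtrsim\pi_{\tilde\nu}(A)+\eps$, $b(A)\gtrsim b_{\tilde\nu}(A)+\eps$ and $a(A)\lesssim a_{\tilde\nu}(A)+\eps$. Consequently,
\begin{equation}\label{eq:setnash}
|m|^2\leq\mu+3\eps,\qquad a(A)^4\lesssim\Lambda\,\pi(A)\,b(A)\quad\text{for all }A\subseteq V .
\end{equation}

Put $g(e)=u(e)-m$. For $f:V\to\R$ define
\[
\cD(f)\eqdef\E_\nu\bigl[(f(v_M)-f(v_0))^2\bigr].
\]
Let $\psi_0=1,\psi_1,\dots,\psi_{|V|-1}$ be an orthonormal basis of $L^2(\pi)$ that diagonalizes this quadratic form. Write $\gamma_j=\cD(\psi_j)$ and $a_j=\E_P[g(e)\psi_j(\sigma(e))]$. Note that $\gamma_0=0$ and $a_0=0$. The next lemma passes from sets to functions, in the manner of Nash inequalities for Markov chains~\cite{DSC}.

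\begin{lemma}\label{lem:nash}
For $j\geq1$ we have $\gamma_j\gtrsim\eps$ and $|a_j|^4\lesssim\Lambda\gamma_j$.
\end{lemma}

\begin{IEEEproof}
Every pair $(v_0,v_M)$ has probability $\gtrsim\eps$. Hence $\gamma_j\gtrsim\eps(\max\psi_j-\min\psi_j)^2\geq\eps$.

Slice the positive and the negative part of $\psi_j$ at their successive values. This writes $\psi_j$ as a sum of at most $|V|$ terms $\pm c\one_A$, with $c>0$. In each term $|\psi_j|\geq c$ on $A$, and the values of $\psi_j$ inside and outside $A$ differ by at least $c$. So $c^2\pi(A)\leq1$ and $c^2b(A)\leq\gamma_j$. By~\eqref{eq:setnash}, the term contributes to $a_j$ a vector of norm $c\,a(A)\lesssim(\Lambda\gamma_j)^{1/4}$.
\end{IEEEproof}

The product graph $H\times H$ has vertex set $V\times V$ and edge set $E\times E$, and it is primitive. Let $K(e)=P(e)/\pi(\sigma(e))$ be the transition probabilities of $P$. For a stationary chain $Q$ on $H\times H$ with vertex law $q$, its divergence rate from two independent copies of $P$ is
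\[
I(Q)\eqdef\sum_{e,e'}Q(e,e')\ln\frac{Q(e,e')}{q(\sigma(e),\sigma(e'))K(e)K(e')} .
\]
We also write $\varphi(e,e')\eqdef\ip{g(e),g(e')}$. The following estimate is the main step of the lower bound. Its proof handles nonreversibility by a cycle decomposition, a device used in~\cite{Var}.

\begin{lemma}\label{lem:transport}
Every stationary chain $Q$ on $H\times H$ satisfies
\[
\E_Q[\varphi]\lesssim\sqrt{\Lambda I(Q)}+\frac{I(Q)}\eps .
\]
\end{lemma}

\begin{IEEEproof}
Write $I=I(Q)$. Norms and unmarked expectations refer to $P\otimes P$. Define $\xi=\sqrt{Q/(P\otimes P)}$ on $E\times E$ and $F=\sqrt{q/(\pi\otimes\pi)}$ on $V\times V$. Let $F_\sigma$ and $F_\tau$ be the values of $F$ at the source and at the target of an edge of $H\times H$. The functions $\xi^2$, $F_\sigma^2$ and $F_\tau^2$ are probability densities. By the stationarity of $Q$,
\[
I=\E_Q\bigl[\ln(\xi^2/F_\sigma^2)\bigr]=\E_Q\bigl[\ln(\xi^2/F_\tau^2)\bigr].
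\]
Relative entropy dominates the squared Hellinger distance, and therefore
\begin{equation}\label{eq:hell}
\|\xi-F_\sigma\|\leq\sqrt I,\qquad\|F_\sigma-F_\tau\|\leq2\sqrt I .
\end{equation}

In~\eqref{eq:hell} both coordinates move at once. To separate them, choose a simple cycle according to the decomposition (F1) of $P$, start at a uniform point on it, and walk $M$ steps. Each edge of the resulting path $v_0',\dots,v_M'$ has law $P$, and $v_M'=v_0'$. Independently, draw $v_0,\dots,v_M$ from $\nu$. At each step the pair of edges has law $P\otimes P$. The triangle inequality and~\eqref{eq:hell} show that $F(v_M,v_0')-F(v_0,v_0')$ has second moment at most $4M^2I$.

Expand $F=\sum_{j,k}F_{jk}\,\psi_j\otimes\psi_k$. This second moment equals $\sum_{j,k}\gamma_jF_{jk}^2$. Exchanging the two coordinates and adding, we obtain
\begin{equation}\label{eq:dir}
\sum_{j,k}(\gamma_j+\gamma_k)F_{jk}^2\leq8M^2I .
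\end{equation}

We draw two conclusions from~\eqref{eq:dir} and Lemma~\ref{lem:nash}. First, $1-F_{00}^2\lesssim I/\eps$. Since $0\leq F_{00}\leq1$, this gives $\|F_\sigma-1\|^2=2(1-F_{00})\lesssim I/\eps$. By~\eqref{eq:hell}, also $\|\xi-1\|^2\lesssim I/\eps$. Second, $|a_j||a_k|\lesssim\sqrt{\Lambda(\gamma_j+\gamma_k)}$, and so
\[
\E[F_\sigma\varphi]=\sum_{j,k}F_{jk}\ip{a_j,a_k}\lesssim\sqrt{\Lambda I}.
\]
Finally, $\E[\varphi]=0$ and $|\varphi|\leq4$. Hence
\[
\E_Q[\varphi]=\E[\xi^2\varphi]=2\E[F_\sigma\varphi]+2\E[(\xi-F_\sigma)\varphi]+\E[(\xi-1)^2\varphi]\lesssim\sqrt{\Lambda I}+\sqrt I+\frac I\eps .
\]
Since $\Lambda\geq1$, the lemma follows.
\end{IEEEproof}

Let $C_1\geq1$ be a valid constant in Lemma~\ref{lem:transport}, and set $\lambda=\eps/(2C_1^2\Lambda)$. Then $\lambda C_1\sqrt{\Lambda I}\leq I/2+\lambda\eps/4$ and $\lambda C_1I/\eps\leq I/2$. Thus, for every stationary $Q$,
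\begin{equation}\label{eq:dual}
\lambda\,\E_Q[\varphi]-I(Q)\leq\lambda\eps,\qquad\text{and}\qquad\lambda\eps\asymp\eps^{2+r_H}.
\end{equation}

This already evaluates the Marcus--Roth bound~\cite{MR}. With all edge frequencies prescribed, and with $h$ denoting entropy rate, that bound is
\[
\alpha^{\mathrm{MR}}_H(\delta)=\frac1p\,\sup_P\ \inf_Q\ \bigl(2h(P)-h(Q)\bigr).
\]
Here $Q$ ranges over the stationary chains on $H\times H$ whose two marginals are $P$ and whose expected relative distance is at most $\delta$.

\begin{corollary}\label{cor:mr}
For small $\eps$ we have $\alpha^{\mathrm{MR}}_H(\delta_H-5\eps)\gtrsim\eps^{2+r_H}$.
\end{corollary}

\begin{IEEEproof}
Use the chain $P$ chosen above. If both marginals of $Q$ are $P$, then $2h(P)-h(Q)=I(Q)$, and the expected relative distance is $1-|m|^2-\E_Q[\varphi]$. If this distance is at most $\delta_H-5\eps$, then $\E_Q[\varphi]\geq2\eps$ by~\eqref{eq:setnash}. By~\eqref{eq:dual}, $I(Q)\geq\lambda\eps$. Irrational values of $\eps$ follow by monotonicity.
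\end{IEEEproof}

\subsection{Encoding and Decoding}

We concatenate a Reed--Solomon code with independent random inner codes, following Thommesen~\cite{Tho}. We decode by list recovery, following Guruswami and Indyk~\cite{GI}. For the last step we use the algorithm of Guruswami and Sudan~\cite{GS}: given at most $T$ distinct points in $\F^2$, it finds in polynomial time all polynomials of degree less than $k$ whose graphs contain more than $\sqrt{kT}$ of them.

\begin{prop}\label{prop:codes}
Fix a sufficiently small rational $\eps>0$. A randomized polynomial-time algorithm outputs, with probability $1-o(1)$, a description of a code whose words are read along paths of $H$ with $n$ edges, and which has the following properties.
\begin{enumerate}
\item The logarithm of its size is $\gtrsim\eps^{2+r_H}n$, and its relative distance is at least $\delta_H-10\eps$.
\item It can be encoded, and decoded from any fraction of errors smaller than $(\delta_H-10\eps)/2$, in deterministic polynomial time.
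\end{enumerate}
\end{prop}

\begin{IEEEproof}
Put $\eta=\delta_H^2/20$ and assume that $\eps\leq\eta^3/7$. Let
\[
\ell=\Bigl\lceil\frac{4\ln n}{\eta\lambda}\Bigr\rceil,\qquad N=\lfloor n/\ell\rfloor,\qquad k=\lceil\eps N\rceil,
\]
and let $\F$ be a field with $n\leq|\F|<2n$.

\emph{Random blocks.} Fix a base vertex. Run the stationary chain $P$ for $\ell-2M$ steps, conditioned on the average of $g$ having norm at most $\eps$. By the ergodic theorem this condition has probability at least $\frac12$ for large $n$. Add $M$ edges at each end, so that the path starts and ends at the base vertex. We call the result a \emph{block}.

Consider the matrix of $H\times H$ with edge weights $K(e)K(e')\exp(\lambda\varphi(e,e'))$. By the Perron--Frobenius variational formula, the logarithm of its spectral radius is $\max_Q(\lambda\E_Q[\varphi]-I(Q))$; see~\cite[Section~3.1]{DZ}. By~\eqref{eq:dual} this is at most $\lambda\eps$. So the sum of $\varphi$ along two independent runs satisfies $\E[\exp(\lambda\sum\varphi)]=O(\exp(\lambda\eps\ell))$. The conditioning multiplies this bound by at most $4$.

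For two independent blocks $\ox,\oy$, let $Z=\ell\ip{u(\ox),u(\oy)}_\ell$ be their \emph{agreement}. Writing $u=m+g$ gives $Z\leq2M+\ell(|m|^2+2\eps)+\sum\varphi$. By~\eqref{eq:setnash}, for large $n$,
\begin{equation}\label{eq:mgf}
\E[\exp(\lambda Z)]\leq\exp\bigl(\lambda\ell(\mu+7\eps)\bigr).
\end{equation}

\emph{The code.} Draw an independent block $B_{i,y}$ for each $i\in[N]$ and $y\in\F$. This table has polynomial size and can be produced by rejection sampling. Fix distinct points $\beta_i\in\F$, $i\in[N]$. A message is a polynomial $f$ over $\F$ of degree less than $k$. It is encoded by the path
\[
B_{0,f(\beta_0)}\,B_{1,f(\beta_1)}\cdots B_{N-1,f(\beta_{N-1})},
\]
followed by a fixed path with $n-N\ell$ edges. The logarithm of the number of messages is at least $\eps N\ln n=(1-o(1))\eta\lambda\eps n/4$. By~\eqref{eq:dual}, this is $\gtrsim\eps^{2+r_H}n$.

\emph{Distance.} Two distinct messages use the same table entry in at most $\eps N$ positions. In the other positions their blocks are independent. By~\eqref{eq:mgf} and Markov's inequality, the total agreement in those positions exceeds $N\ell(\mu+8\eps)$ with probability at most
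\[
\exp(-\lambda\eps\ell N)\leq\exp\bigl(-(4/\eta)\,\eps N\ln n\bigr).
\]
There are at most $\exp((2+o(1))\eps N\ln n)$ pairs of messages. With probability $1-o(1)$, all pairs of codewords are therefore at relative distance at least $1-\mu-9\eps-o(1)\geq\delta_H-10\eps$.

Similarly, two distinct table entries have agreement exceeding $\ell(\mu+2\eta)$ with probability at most $\exp(-\lambda\ell\eta)\leq n^{-4}$. At most $4n^3$ pairs of entries share a position $i$. With probability $1-o(1)$, none of these pairs has such an agreement.

\emph{Decoding.} Cut the received word into blocks. For each $i$, list all $y\in\F$ for which the word of $B_{i,y}$ is within relative distance $\delta_H/2+\eta$ of the $i$th received block. Suppose that a list has $J$ entries. Their unit vectors have inner product at least $\theta=1-\delta_H/2-\eta$ with the unit vector of the received block, and pairwise inner products at most $\mu+2\eta$. Expanding the squared norm of their sum gives $J^2\theta^2\leq J+J^2(\mu+2\eta)$. Since $\theta^2\geq\mu+\delta_H^2/4-2\eta=\mu+3\eta$, we obtain $J\leq1/\eta$.

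For large $n$, the average error fraction of the $N$ blocks is at most $\delta_H/2$. By Markov's inequality, at least $\eta N$ lists contain the transmitted symbol. There are at most $N/\eta$ listed points $(\beta_i,y)$, and $\eta N>\sqrt{kN/\eta}$ because $k<\eta^3N$. The Guruswami--Sudan algorithm thus returns a list that contains the message. We encode each candidate and output the one closest to the received word. By the distance bound, this is the transmitted message.
\end{IEEEproof}

\subsection{General Constrained Systems}

It remains to pass from a single primitive graph to an arbitrary system.

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
It suffices to treat small $\eps$. The other values follow by monotonicity and the bound $\alpha_X\leq\ln|\Sigma|$, after changing $c$ and $C$.

Choose a component $H$ with $\delta_H=\delta_X$ and $2+r_H=\kappa_X$. Apply Proposition~\ref{prop:codes} to paths with $\lfloor n/p\rfloor$ edges, with a rational parameter between $\eps/12$ and $\eps/11$. All these paths end at the same vertex, so their words can be extended to length $n$ by a common suffix. This proves the second part of the theorem and the lower bound in the first.

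For the upper bound, put $\mu_X=1-\delta_X$ and let $V$ be the vertex set of $G$. Take a code in $X$ of relative distance $\delta_X-\eps$. Delete fewer than $p$ symbols from the end of each codeword, and choose a path in $G^p$ that reads the result. If these paths have $n$ edges, any two of them satisfy
\begin{equation}\label{eq:whole}
\ip{u(\ox),u(\oy)}_n\leq\mu_X+\eps+o(1).
\end{equation}

Each path consists of at most $|V|$ segments lying in components, and fewer than $|V|$ other edges. By discarding all but an inverse-polynomial fraction of the code, we may assume that the positions of the segments, their components, and the averages of $u$ along them are the same for all paths. Let the $j$th segment $\ox^{(j)}$ have length $n_j$ and average $m_j$. Number the segments so that the first is longest, and let $H$ be its component. For large $n$ we have $n_1\geq n/(2|V|)$.

Let $w_{\ox}$ be the concatenation of the vectors $(u(\ox_t)-m_j)/\sqrt{n_1}$, over all positions $t$ of all segments $j\neq1$. Then $|w_{\ox}|^2\leq2|V|$. By (F2), $n_j|m_j|^2\geq n_j\mu_X-O(1)$ for every $j$. The segments $j\neq1$ therefore contribute at least
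\[
(n-n_1)\mu_X+n_1\ip{w_{\ox},w_{\oy}}-O(1)
\]
to $n\ip{u(\ox),u(\oy)}_n$. By~\eqref{eq:whole}, for large $n$,
\[
\ip{u(\ox^{(1)}),u(\oy^{(1)})}_{n_1}+\ip{w_{\ox},w_{\oy}}\leq\mu_X+3|V|\eps .
\]

Suppose first that $\mu_H>\mu_X$. Centering the first segments lowers the left side by $|m_1|^2\geq\mu_H-o(1)$. For small $\eps$ it then becomes at most $-(\mu_H-\mu_X)/2$, and the number of paths is bounded by (F3). Otherwise $\mu_H=\mu_X$, and so $2+r_H\geq\kappa_X$. Proposition~\ref{prop:upper}, with $3|V|\eps$ in place of $\eps$, now gives the required bound.
\end{IEEEproof}

\section{Conclusion}

We have shown that a single rational exponent describes how the optimal rate of a constrained system vanishes, and that efficient codes attain this exponent. By Theorem~\ref{th:main} and Corollary~\ref{cor:mr}, the Marcus--Roth bound, applied to the best component, is within a factor $O(\ln(1/\eps))$ of the optimal rate for every constrained system.

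The largest fraction of errors that can be corrected at a positive rate is $\delta_X/2$, and our codes approach it. This may be compared with the guarantees of QCC based on the essential covering radius~\cite{EMS}. For the $(0,1)$-RLL system, QCC approaches the error fraction $\frac1{12}$, whereas the optimum is $\frac14$. For the $(d,\infty)$-RLL system with $d\geq3$, the essential covering radius is at least $\frac14$ and the guarantee is empty. Theorem~\ref{th:main} corrects a fraction $d/(d+1)^2-\eps$ of errors in this system at rate $\Omega(\eps^3)$, and shows that every such code has rate $O(\eps^3\ln(1/\eps))$.

Some questions remain. We have not removed the logarithmic factor, and doing so for all systems would include the classical open problem for unconstrained binary codes. We have not optimized the constants $c$ and $C$, so the theorem is informative mainly near the threshold. Our construction is randomized, and we do not know a deterministic one with the same exponent. Finally, Proposition~\ref{prop:power} and Example~\ref{ex:many} do not identify the full set of critical exponents.

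\end{document}
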